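# A short proof of Dubashinskiy's criterion for interpolation by periods

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dubashinskiy characterized the countably connected subdomains of the unit disk in which the period sequences of closed square-integrable 1-forms are exactly the sequences in $\ell^2$. We give a short, self-contained proof of the full quantitative theorem, which applies directly to non-smooth holes. The hardest step, uniform local finiteness of the holes, is reduced to one explicit test function and a packing of disjoint disks. We also show that the graph condition in the criterion can be replaced by uniform perfectness of the complement.

## 1. The theorem and what is new

Let $B_1,B_2,\dots$ be pairwise disjoint compact connected subsets of the unit disk $\mathbb D$, called *holes*. Each hole has more than one point and does not separate the plane. Each compact subset of $\mathbb D$ meets only finitely many holes. No smoothness is assumed. Put
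$$\Omega=\mathbb D\setminus\bigcup_{j\ge1}B_j,\qquad B_0=\mathbb C\setminus\mathbb D,\qquad d_j=\operatorname{diam}B_j\quad(d_0=\infty).$$

Let $Z$ be the Hilbert space of real 1-forms in $L^2(\Omega)$ that are closed in the sense of distributions. Choose a positively oriented smooth Jordan curve $\gamma_j\subset\Omega$ enclosing $B_j$ and no other hole. The period $\operatorname{Per}_j\omega=\int_{\gamma_j}\omega$ extends continuously from the dense subspace of smooth forms to $Z$; see (3) below. Write $\operatorname{Per}\omega=(\operatorname{Per}_j\omega)_{j\ge1}$.

Define two constants, each possibly infinite:

- $C_B$ is the least $C$ such that $\|\operatorname{Per}\omega\|_{\ell^2}\le C\|\omega\|$ for all $\omega\in Z$.
- $C_I$ is the least $C$ such that every $a\in\ell^2$ equals $\operatorname{Per}\omega$ for some $\omega\in Z$ with $\|\omega\|\le C\|a\|_{\ell^2}$.

By the closed graph and open mapping theorems, $\operatorname{Per}(Z)=\ell^2$ if and only if both constants are finite.

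For $S>0$, let $G_S$ be the graph with vertices $B_0,B_1,\dots$ in which distinct $B_j,B_k$ are adjacent when $\operatorname{dist}(B_j,B_k)\le S\min(d_j,d_k)$.

**Theorem** (Dubashinskiy [1, Theorem 5.8 and §6.2]). *We have $\operatorname{Per}(Z)=\ell^2$ if and only if the following four conditions hold.*

1. *The number of holes meeting a hyperbolic disk of radius $1$ is uniformly bounded.*
2. *The hyperbolic diameters of the holes are uniformly bounded.*
3. *For some $\varepsilon>0$, $\operatorname{dist}(B_j,B_k)\ge\varepsilon\min(d_j,d_k)$ for all distinct $j,k\ge1$.*
4. *For some $S$, the graph $G_S$ is connected and has finite diameter.*

*The constants in 1–4 can be chosen to depend only on $C_B$ and $C_I$. Conversely, $C_B$ and $C_I$ are bounded in terms of those constants.*

### Previous work

The theorem was proved in [1] and announced in [2]. I know of no other proof. Section and theorem numbers refer to the arXiv version of [1]. The table shows how the present proof differs.

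| Step | In [1] | Here |
|---|---|---|
| Duality | Hodge decomposition, reproducing kernels, boundary regularity, approximation by inner metrics (§2) | Green's formula and Riesz representation |
| Necessity of 1 | A degenerate metric, subdivision of curves, capacity estimates on the arcs (§4) | One test function and a disk packing |
| Necessity of 4 | Capacities of clusters in two auxiliary graphs (§5.2) | The pigeonhole principle for annuli |
| Bound on $C_B$ | Capacity bounds and the weak-to-strong Bessel theorem, or a partial order on holes (§5.1) | A product of cutoffs |
| Bound on $C_I$ | Three classes of holes, a system of "roads", counting of paths (§5.2) | The same local estimate for every hole |
| Non-smooth holes | Quasiconformal approximation and limits of graphs (§6.2) | No separate argument |

The main new ingredients are Lemma 2 and its use in §4, and the route through uniform perfectness in §5.

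Several ideas come from [1]: duality with functions constant on the holes, taking maxima of such functions, distance cutoffs, and combining integration over circles with Hardy's inequality. Measuring a function by its gradient together with its oscillations on the holes is in the spirit of Schramm's transboundary extremal length [3]. No result of [1], [2] or [3] is used.

### Conventions

Write $D(z,r)$ for an open Euclidean disk, and put
$$\delta(z)=\operatorname{dist}(z,B_0),\qquad W(z)=D(z,\delta(z)/2).$$
The norm of $L^2(E)$ is $\|\cdot\|_E$, and $\|\cdot\|$ is the $L^2$ norm over the whole domain of definition.

We use two standard facts about Lipschitz functions. The gradient vanishes almost everywhere on each level set. The gradient of a finite maximum or minimum agrees, at almost every point, with the gradient of one of the functions involved. Also, by Cauchy–Schwarz, a Lipschitz function $u$ satisfies
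$$\Big(\operatorname*{osc}_{|z-p|=t}u\Big)^2\le 2\pi t\int_{|z-p|=t}|\nabla u|^2\,ds\qquad\text{for a.e. }t>0.\tag{1}$$

## 2. Euclidean form of the conditions

We work with the following conditions.

- **(Fin)** Each disk $W(z)$, $z\in\mathbb D$, meets at most $N$ holes.
- **(Sep)** $\operatorname{dist}(B_j,B_k)\ge\varepsilon\min(d_j,d_k)$ for all distinct $j,k\ge0$.
- **(Con)** Each hole is joined to $B_0$ by a path of at most $M$ edges in $G_S$.

The hyperbolic density $2/(1-|z|^2)$ lies between $1/\delta$ and $2/\delta$. Hence
$$\log\Big(1+\frac{|z-w|}{\delta(z)}\Big)\le \operatorname{dist}_H(z,w)\le\frac{2|z-w|}{\min(\delta(z),\delta(w))}.$$
So $W(z)$ lies between the hyperbolic disks about $z$ of radii $\log(3/2)$ and $2$. A hyperbolic disk of one fixed radius is covered by a bounded number of hyperbolic disks of any other fixed radius. Thus (Fin) is equivalent to condition 1.

The same inequalities give $\log(1+b/2)\le\operatorname{diam}_HB_j\le2b$, where $b=d_j/\operatorname{dist}(B_j,B_0)$. Thus (Sep), which includes the index $0$, is equivalent to conditions 2 and 3 together. Clearly (Con) is equivalent to condition 4. All these equivalences are quantitative.

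We record one consequence of (Fin). Put $U_j=\bigcup_{z\in B_j}D(z,\delta(z)/3)$. If $|w-z|<\delta(z)/3$, then $\delta(w)>2\delta(z)/3$, so $z\in W(w)$. Therefore (Fin) gives
$$\sum_{j\ge1}\mathbf 1_{U_j}\le N.\tag{2}$$

## 3. Duality

Identify $\omega=\omega_x\,dx+\omega_y\,dy$ with the vector field $V=(-\omega_y,\omega_x)$, so that $\int\omega\wedge du=\langle V,\nabla u\rangle$. By the definition of closedness, $Z$ is the orthogonal complement of $\nabla C_c^\infty(\Omega)$ in $L^2(\Omega;\mathbb R^2)$.

Let $\mathcal A$ be the space of Lipschitz functions $u$ on $\mathbb C$ that have compact support in $\mathbb D$ and take a constant value $u(B_j)$ on each hole. Only finitely many of these values are nonzero, and $\nabla u=0$ almost everywhere outside $\Omega$.

**Lemma 1.**

*(a) For $V\in Z$ and $u\in\mathcal A$, we have $\langle V,\nabla u\rangle=\sum_ju(B_j)\operatorname{Per}_jV$.*

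*(b) If $K>C_B$, then for each $j\ge1$ there is $v_j\in\mathcal A$ that equals $1$ on $B_j$, vanishes on the other holes, and satisfies $\|\nabla v_j\|\le K$.*

*(c) $C_I$ is the least constant $C$ such that $\sum_ju(B_j)^2\le C^2\|\nabla u\|^2$ for all $u\in\mathcal A$.*

*Proof.* Let $\chi_j$ be the indicator of the interior of $\gamma_j$, convolved with a mollifier $\rho$ of small support. Then $\chi_j\in\mathcal A$ equals $1$ on $B_j$ and $0$ on the other holes.

Given a smooth $\omega\in Z$, take a smooth compactly supported form $\alpha$ that equals $\omega$ near all the translates $\gamma_j+\zeta$, $\zeta\in\operatorname{supp}\rho$. Green's formula and integration by parts give
$$\operatorname{Per}_j\omega=\int\rho(\zeta)\Big(\int_{\gamma_j+\zeta}\alpha\Big)\,dA(\zeta)=\int\chi_j\,d\alpha=\int\alpha\wedge d\chi_j=\langle V,\nabla\chi_j\rangle.\tag{3}$$
By continuity, $\operatorname{Per}_jV=\langle V,\nabla\chi_j\rangle$ on all of $Z$.

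(a) The Lipschitz function $g=u-\sum_ju(B_j)\chi_j$ vanishes outside $\Omega$. For $t>0$, the function $g_t=\operatorname{sgn}(g)(|g|-t)_+$ has compact support in $\Omega$, so $\langle V,\nabla g_t\rangle=0$ by mollification. As $t\to0$, we have $\nabla g_t=\mathbf 1_{\{|g|>t\}}\nabla g\to\nabla g$ in $L^2$. Hence $\langle V,\nabla g\rangle=0$, which is (a).

(b) By (3), the norm of $\operatorname{Per}_j$ on $Z$ is the distance from $\nabla\chi_j$ to $\nabla C_c^\infty(\Omega)$. This norm is at most $C_B$. So we can take $v_j=\chi_j-\psi$ with a suitable $\psi\in C_c^\infty(\Omega)$.

(c) Suppose interpolation is possible with constant $C$. Given $u\in\mathcal A$, interpolate $a=(u(B_j))_j$ by a field $V$. Then (a) gives
$$\|a\|_{\ell^2}^2=\langle V,\nabla u\rangle\le C\|a\|_{\ell^2}\|\nabla u\|.$$
Conversely, suppose the inequality in (c) holds, and let $a\in\ell^2$. The functional $\nabla u\mapsto\sum_ja_ju(B_j)$ has norm at most $C\|a\|_{\ell^2}$ on $\nabla\mathcal A$. It is therefore represented by some $V\in L^2(\Omega;\mathbb R^2)$ with $\|V\|\le C\|a\|_{\ell^2}$. Testing with $u\in C_c^\infty(\Omega)$ shows that $V\in Z$. Testing with $\chi_j$ shows that $\operatorname{Per}_jV=a_j$. ∎

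## 4. Necessity of (Sep) and (Fin)

Assume that $C_B$ and $C_I$ are finite. Put $K=C_B+1$ and take the functions $v_j$ from Lemma 1(b).

### Proof of (Sep)

Let $j\ge1$ and $k\ge0$ be distinct. Put $s=\operatorname{dist}(B_j,B_k)$ and $d=\min(d_j,d_k)$, and choose $p\in B_j$ at distance $s$ from $B_k$.

For $s<t<d/2$, the circle $|z-p|=t$ meets both $B_j$ and $B_k$. Indeed, both sets are connected, meet $D(p,t)$, and have diameter greater than $2t$. So $v_j$ takes the values $0$ and $1$ on this circle. If $s<d/2$, integrating (1) gives
$$K^2\ge\int_s^{d/2}\frac{dt}{2\pi t}=\frac1{2\pi}\log\frac d{2s}.$$
Thus (Sep) holds with $\varepsilon=\frac12e^{-2\pi K^2}$. ∎

### Making a function constant on the holes

**Lemma 2.** *Let $f\ge0$ be Lipschitz with compact support in $\mathbb D$. Put $H_j=\max_{B_j}f$ and $h_j=\min_{B_j}f$. Then*
$$\Big(\sum_jH_j^2\Big)^{1/2}\le C_I\|\nabla f\|+C_IK\Big(\sum_j(H_j-h_j)^2\Big)^{1/2}.$$

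*Proof.* Using only the finitely many indices with $H_j>0$, define
$$g_j=\min(f,h_j)+(H_j-h_j)v_j,\qquad u=\max\big(f,\ \max_jg_j\big).$$
On a hole $B_k$ we have $g_j\le f\le H_k$ for $j\ne k$, and $g_k=H_k$ if $H_k>0$. Hence $u\in\mathcal A$ and $u(B_k)=H_k$ for every $k$. Almost everywhere,
$$|\nabla u|\le|\nabla f|+\max_j\,(H_j-h_j)|\nabla v_j|\le|\nabla f|+\Big(\sum_j(H_j-h_j)^2|\nabla v_j|^2\Big)^{1/2}.$$
Take $L^2$ norms and apply Lemma 1(c). ∎

### Proof of (Fin)

Fix $p\in\mathbb D$ and put $r=\frac34\delta(p)$. We apply Lemma 2 to the cone
$$f(z)=(r-|z-p|)_+,\qquad\|\nabla f\|=\sqrt\pi\,r.$$
Only finitely many holes have $H_j>0$, so $X=(\sum_jH_j^2)^{1/2}$ is finite. Put $\eta=1/(2C_IK)$. Call a hole with $H_j>0$ *small* if $d_j\le\eta H_j$, and *large* otherwise.

Since $f$ is 1-Lipschitz, $H_j-h_j\le d_j$. Hence
$$\sum_{\text{small}}(H_j-h_j)^2\le\eta^2X^2.$$

For each large hole choose $z_j\in B_j$ with $f(z_j)=H_j$. For two distinct large holes, (Sep) gives
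$$H_j+H_k=|H_j-H_k|+2\min(H_j,H_k)\le|z_j-z_k|+\frac2\eta\min(d_j,d_k)\le L|z_j-z_k|,$$
where $L=1+2/(\varepsilon\eta)$. So the disks $D(z_j,H_j/L)$ are pairwise disjoint. They lie in $D(p,r)$, because $|z_j-p|=r-H_j$. Comparing areas gives
$$\sum_{\text{large}}(H_j-h_j)^2\le\sum_{\text{large}}H_j^2\le L^2r^2.$$

Lemma 2 now yields
$$X\le C_I\sqrt\pi\,r+C_IK(\eta X+Lr)=\tfrac12X+C_I(\sqrt\pi+KL)r,$$
so $X\le2C_I(\sqrt\pi+KL)r$. Every hole meeting $W(p)$ has $H_j\ge r/3$. The number of such holes is therefore at most $36\,C_I^2(\sqrt\pi+KL)^2$. ∎

## 5. Necessity of (Con)

We pass through the following condition, which says that $\mathbb C\setminus\Omega$ is uniformly perfect, a notion going back to Beardon and Pommerenke [4].

- **(UP)** There is $Q\ge2$ such that, for all $p\notin\Omega$ and $r>0$, the annulus $\{r\le|z-p|\le Qr\}$ meets $\mathbb C\setminus\Omega$.

### Finiteness of $C_I$ implies (UP)

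Suppose such an annulus lies in $\Omega$. Then $p$ belongs to a hole, and every hole lies on one side of the annulus. Let $u$ equal $1$ on the inner side, $0$ on the outer side, and $\log(Qr/|z-p|)/\log Q$ on the annulus. Then $u\in\mathcal A$, and Lemma 1(c) gives
$$1\le C_I^2\|\nabla u\|^2=2\pi C_I^2/\log Q.$$
So (UP) holds with $Q=2e^{2\pi C_I^2}$. ∎

### (UP) and (Fin) imply (Con)

Put $T=Q(2Q)^N$. We first show that every hole $B_j$ has a *parent*, meaning a set $B_k$, $k\ge0$, with
$$d_k\ge2d_j\qquad\text{and}\qquad\operatorname{dist}(B_j,B_k)\le2Td_j.$$

Take $p\in B_j$. If $\delta(p)\le2Td_j$, then $B_0$ is a parent. Otherwise the $N+1$ annuli
$$\{(2Q)^id_j\le|z-p|\le Q(2Q)^id_j\},\qquad i=0,\dots,N,$$
lie in $W(p)$, and their mutual distances are at least $2d_j$. By (UP), each of them meets a hole. By (Fin), some hole meets two of them. That hole is a parent.

Now start from any hole $E_0$ and pass repeatedly to a parent. Each step is an edge of $G_{2T}$. Either we reach $B_0$ within $N$ steps, or we obtain $N+1$ distinct holes $E_0,\dots,E_N$ whose diameters satisfy $e_{i+1}\ge2e_i$.

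In the second case fix $q\in E_N$. All these holes lie within distance
$$e_N+(2T+1)\sum_{i<N}e_i\le(2T+2)e_N$$
of $q$. By (Fin) they cannot all meet $W(q)$, so $\delta(q)\le(4T+4)e_N$. Hence $E_N$ is adjacent to $B_0$ in $G_{4T+4}$. Thus (Con) holds with $S=4T+4$ and $M=N+1$. ∎

## 6. Sufficiency

### (Fin) and (Sep) bound $C_B$

We may assume $\varepsilon\le1$. For $k\ge1$ put
$$\varphi_k(z)=\Big(1-\frac{4\operatorname{dist}(z,B_k)}{\varepsilon d_k}\Big)_+.$$
Its support lies in a disk of radius $2d_k$, so $\|\nabla\varphi_k\|\le8\sqrt\pi/\varepsilon$. By (Sep), $\varphi_k$ vanishes on every other hole of diameter at least $d_k$. Also $\delta\ge\varepsilon d_k$ on $B_k$, so $\operatorname{supp}\varphi_k\subset U_k$.

A maximal $(\varepsilon d_j/4)$-separated subset of $B_j$ has at most $81/\varepsilon^2$ points, by comparison of areas. The disks $W(z)$ about these points cover $\operatorname{supp}\varphi_j$. So at most $81N/\varepsilon^2$ holes, including $B_j$, meet $\operatorname{supp}\varphi_j$.

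Let $I_j$ be the set of indices of those holes among them with $d_k<d_j$, and put
$$w_j=\varphi_j\prod_{k\in I_j}(1-\varphi_k).$$
On $B_j$ every factor equals $1$. On any other hole some factor vanishes. So $w_j\in\mathcal A$, and Lemma 1(a) gives $\operatorname{Per}_jV=\langle V,\nabla w_j\rangle$ for $V\in Z$.

The function $w_j$ is supported in $U_j$. All its factors take values in $[0,1]$, so $\|\nabla w_j\|\le\Lambda:=648\sqrt\pi\,N/\varepsilon^3$. By (2),
$$\sum_j|\operatorname{Per}_jV|^2\le\Lambda^2\sum_j\|V\|_{U_j\cap\Omega}^2\le\Lambda^2N\|V\|^2.$$
Thus $C_B\le\Lambda\sqrt N$. ∎

### (Fin) and (Con) bound $C_I$

We need two standard estimates. The first is Hardy's inequality:
$$\|u/\delta\|_{\mathbb D}\le2\|\nabla u\|\qquad(u\in\mathcal A).\tag{4}$$
To prove it, let $g(t)=u(te^{i\theta})$. Integration by parts gives
$$\int_0^1\frac{g^2}{(1-t)^2}\,t\,dt\le\int_0^1g^2\,d\Big(\frac t{1-t}\Big)=-2\int_0^1\frac g{1-t}\,g'\,t\,dt.$$
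Integrate in $\theta$ and apply Cauchy–Schwarz.

The second is a form of the Poincaré inequality. Write $u_\Delta$ for the mean of $u$ over a disk $\Delta$.

**Lemma 3.** *Let a Lipschitz function $u$ equal a constant $a$ on a connected set $E$. Let $p\in E$ and $0<r\le\frac12\operatorname{diam}E$. If a disk $\Delta$ of radius $\lambda r$ contains $D(p,r)$, then*
$$|a-u_\Delta|\le c\lambda\|\nabla u\|_\Delta,$$
*where $c$ is an absolute constant.*

*Proof.* Every circle $|z-p|=t$ with $0<t<r$ meets $E$. Integrating (1) therefore gives $\|u-a\|_{D(p,r)}\le2\pi r\|\nabla u\|_\Delta$. The usual Poincaré inequality in a disk gives $\|u-u_\Delta\|_\Delta\le c_0\lambda r\|\nabla u\|_\Delta$ with $c_0$ absolute. The sum of the two left sides is at least $\sqrt\pi\,r|a-u_\Delta|$, and $\lambda\ge1$. ∎

Now assume (Fin) and (Con), and let $u\in\mathcal A$. Fix a hole $B_j$ and a point $q_0\in B_j$. Put
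$$R=\delta(q_0)/3,\qquad\Delta=D(q_0,R)\subset U_j,\qquad\ell=\frac R{(M+1)(S+1)}.$$
Take a path $B_j=E_0,E_1,\dots,E_n=B_0$ in $G_S$ with $n\le M$. Let $m$ be the first index with $\operatorname{diam}E_m\ge\ell$. It exists because $d_0=\infty$.

For $i<m$ put $r_i=\frac12\min(\operatorname{diam}E_i,\operatorname{diam}E_{i+1})<\ell/2$. Choose $p_i\in E_i$ and $q_{i+1}\in E_{i+1}$ with $|p_i-q_{i+1}|\le2Sr_i$. Since $|p_i-q_i|<\ell$, induction gives
$$|q_i-q_0|\le i(S+1)\ell\qquad(i\le m).$$
By the choice of $\ell$, the disk $\Delta$ therefore contains $D(q_m,\ell/2)$ and all the disks $\Delta_i=D(p_i,(2S+1)r_i)$ with $i<m$.

The disk $\Delta_i$ contains both $D(p_i,r_i)$ and $D(q_{i+1},r_i)$. Applying Lemma 3 in $\Delta_i$, once to $E_i$ and once to $E_{i+1}$, gives
$$|u(E_i)-u(E_{i+1})|\le2c(2S+1)\|\nabla u\|_\Delta\qquad(i<m).$$
Applying it in $\Delta$ to $E_m$, with $r=\ell/2$, gives
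$$|u(E_m)-u_\Delta|\le2c(M+1)(S+1)\|\nabla u\|_\Delta.$$
Finally, $\delta\le4R$ on $\Delta$, so $|u_\Delta|\le(4/\sqrt\pi)\|u/\delta\|_\Delta$. Adding these estimates and squaring, we obtain
$$u(B_j)^2\le C(S,M)\int_{U_j}\Big(|\nabla u|^2+\frac{u^2}{\delta^2}\Big).$$
Sum over $j$ and use (2) and (4):
$$\sum_ju(B_j)^2\le5N\,C(S,M)\,\|\nabla u\|^2.$$
By Lemma 1(c), $C_I^2\le5N\,C(S,M)$. ∎

Sections 4 and 5 derive (Sep), (Fin) and (Con) with constants depending only on $C_B$ and $C_I$. Section 6 bounds $C_B$ and $C_I$ in terms of $N,\varepsilon,S,M$. Together with §2, this proves the theorem. ∎

## 7. Two by-products

**Uniform perfectness.** Under (Fin), we proved the implications
$$C_I<\infty\ \Rightarrow\ \text{(UP)}\ \Rightarrow\ \text{(Con)}\ \Rightarrow\ C_I<\infty.$$
So condition 4 of the theorem can be replaced by uniform perfectness of $\mathbb C\setminus\Omega$. The proof of (Sep) did not use $C_I$, so under (Fin) we also have $C_B<\infty$ if and only if (Sep) holds. This recovers the separate criteria of [1, §§5.1–5.2].

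**Other ambient domains.** Replace $\mathbb D$ by any simply connected domain $\mathcal D\subsetneq\mathbb C$, and put $B_0=\mathbb C\setminus\mathcal D$. Sections 3–6 use only two properties of the ambient domain: every component of $B_0$ is unbounded, and a Hardy inequality holds. The first follows from simple connectivity. The second is Ancona's theorem [5] that $\|u/\delta\|_{\mathcal D}\le4\|\nabla u\|$ for Lipschitz $u$ with compact support in $\mathcal D$. Hence the Euclidean conditions (Fin), (Sep) and (Con) characterize $\operatorname{Per}(Z)=\ell^2$ in this setting too, with estimates independent of $\mathcal D$.
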